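\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LA}{\mathscr L_A}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Dom}{Dom}

\title[Obstacles and potentials by finite propagation speed]
{Recovering obstacles and potentials for anisotropic fractional
Schr\"odinger operators by finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LA=-\nabla\cdot(A(x)\nabla)$ be uniformly elliptic and let $0<s<1$.
Cao, Lin and Liu showed that one exterior measurement for $\LA^s+q$ determines
an embedded soft or hard obstacle, and that the partial exterior
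Dirichlet-to-Neumann map also determines $q\in L^\infty$. We give a short proof
that includes the main difficulty, the strong uniqueness property of $\LA^s$.
The wave propagator converts $\LA^s$ into the one-dimensional fractional
Laplacian in time, for which strong uniqueness follows from the Weierstrass
approximation theorem. No degenerate extension problem, heat kernel or resolvent
estimate, or Runge approximation theorem is needed. Apart from textbook
analysis, only classical unique continuation for local elliptic equations is
quoted. The proof allows locally Lipschitz $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and main results}

Let $n\ge2$ and $s\in(0,1)$. Let $A(x)$ be a real symmetric $n\times n$ matrix,
locally Lipschitz in $x\in\R^n$, such that for some $\gamma\in(0,1)$
\begin{equation}\label{ell}
\gamma|\xi|^2\le A(x)\xi\cdot\xi\le\gamma^{-1}|\xi|^2,\qquad x,\xi\in\R^n.
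\end{equation}
We write $\LA^s$ for the spectral power of $\LA=-\nabla\cdot(A\nabla)$; see
Section~\ref{sec2}. The inner product of $L^2(\R^n)$ is $(\cdot,\cdot)$. All
functions are real, since complex data can be split into real and imaginary
parts.

Take bounded open sets $D\Subset\Omega\subset\R^n$, with no condition on their
boundaries, and put $\Omega_e=\R^n\setminus\overline\Omega$. A potential
$q\in L^\infty(\Omega\setminus\overline D)$ is always extended by zero to
$\R^n$. For $g\in C_c^\infty(\Omega_e)$ the direct problem is
\begin{equation}\label{prob}
\begin{cases}
\LA^su+qu=0&\text{in }\Omega\setminus\overline D,\\
\mathcal Bu=0&\text{in }D,\\
u=g&\text{in }\Omega_e.
\end{cases}
\end{equation}
The obstacle $D$ is called \emph{soft} when $\mathcal Bu=u$ and \emph{hard}
when $\mathcal Bu=\LA^su$. Let $\widetilde H^s(U)$ be the closure of
$C_c^\infty(U)$ in $H^s(\R^n)$, and set
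\[
\B_q(u,v)=\langle\LA^su,v\rangle+(qu,v),\qquad
V=\begin{cases}
\widetilde H^s(\Omega\setminus\overline D)&\text{if $D$ is soft},\\
\widetilde H^s(\Omega)&\text{if $D$ is hard}.
\end{cases}
\]
We understand \eqref{prob} in the weak form
\begin{equation}\label{weak}
u-g\in V,\qquad \B_q(u,v)=0\quad\text{for all }v\in V,
\end{equation}
and we assume that zero is not an eigenvalue:
\begin{equation}\label{eig}
\text{for $g=0$, the only solution of \eqref{weak} is $u=0$.}
\end{equation}
Then \eqref{weak} has a unique solution $u_g$, and the Dirichlet-to-Neumann
(DtN) map is $\Lambda_{D,q}g=\LA^su_g|_{\Omega_e}$. Section~\ref{sec3} shows
that this setting contains the one of Cao, Lin and Liu \cite{CLL}.

Fix two pairs $(D_j,q_j)$, $j=1,2$, satisfying \eqref{eig}, and nonempty open
sets $\cO_1,\cO_2\subset\Omega_e$. The measurements for
$g\in C_c^\infty(\cO_1)$ agree when
\begin{equation}\label{data}
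\Lambda_{D_1,q_1}g|_{\cO_2}=\Lambda_{D_2,q_2}g|_{\cO_2}.
\end{equation}
We prove the following results. For smooth $A$ they are Theorems 1.1--1.3 of
\cite{CLL}.

\begin{thm}\label{T1}
Let $D_1$ and $D_2$ be soft.
\begin{enumerate}
\item If \eqref{data} holds for one nonzero $g\in C_c^\infty(\cO_1)$, then
$\overline{D_1}=\overline{D_2}$.
\item If \eqref{data} holds for every $g\in C_c^\infty(\cO_1)$, then also
$q_1=q_2$ almost everywhere.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $D_1$ and $D_2$ be hard, and let $q_j\ne0$ almost everywhere in
$\Omega\setminus\overline{D_j}$ for $j=1,2$. Then both statements of
Theorem~\ref{T1} hold.
\end{thm}

The type of the obstacle need not be known in advance.

\begin{thm}\label{T3}
Let one obstacle be soft and the other hard, and let $q_j\ne0$ almost
everywhere in $\Omega\setminus\overline{D_j}$ for $j=1,2$. Then both statements
of Theorem~\ref{T1} hold. In fact, \eqref{data} can hold for a nonzero $g$ only
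if both obstacles are empty.
\end{thm}

In \cite{CLL} the first conclusion is written $D_1=D_2$. This is the same as
$\overline{D_1}=\overline{D_2}$ when each $D_j$ is the interior of its closure,
for example when it is Lipschitz. For arbitrary open sets it has to be read as
equality of closures, because deleting a point from $D$ does not change the
solutions of \eqref{prob}.

\subsection{Discussion and earlier work}

The fractional Calder\'on problem originates with Ghosh, Salo and Uhlmann
\cite{GSU}. Its central tool is the \emph{strong uniqueness property}: if $u$
and $\LA^su$ vanish on the same nonempty open set, then $u=0$. This is also the
hard part of Theorems~\ref{T1}--\ref{T3}. It is quoted in \cite{CLL} from
Ghosh, Lin and Xiao \cite{GLX}, who prove it through a degenerate elliptic
extension, a frequency function and a doubling inequality.

A shorter route is the heat semigroup method of Ghosh and Uhlmann \cite{GU} and
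of Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}. Lin and Liu
\cite{LL} recently gave a resolvent version. These arguments establish an
exponential off-diagonal estimate, apply every integer power of the operator to
produce vanishing moments, and use the estimate to show that a moment problem
on a half-line is determinate. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU}
use finite propagation speed within this scheme, to obtain the estimate for the
heat semigroup. For $A=I$ there is also an elementary proof by Berger and
Schilling \cite{BS}, in the framework of translation invariant operators.

Here we work with the wave equation directly. For a test function $\varphi$,
let $v(t)=\cos(t\sqrt{\LA})\varphi$. Then
\begin{equation}\label{idea}
(-\partial_t^2)^s\,(u,v(t))=\langle\LA^su,v(t)\rangle .
\end{equation}
The wave $v(t)$ stays for a short time in the set where $u$ and $\LA^su$
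vanish. So the scalar function $(u,v(t))$ and its fractional Laplacian both
vanish near $t=0$, and the question has become one-dimensional. Exact vanishing
replaces the off-diagonal estimate. The moment problem now lives on a bounded
interval, in the variable $t^{-2}$, where the Weierstrass theorem settles it.
Higher powers of $\LA$ never appear, so $A$ need not be smooth.

The closest earlier argument is Masuda's \cite{Ma} for $s=1/2$, which combines
the wave equation with elliptic unique continuation in one more variable. We
borrow both of these ingredients. Burq and Zuily \cite{BZ} also use waves for
the square root, in a subelliptic setting, and turn to a different method for
other powers. Expressing functions of an operator through its wave propagator
is a standard technique \cite{CGT}, and the one-dimensional step is the
inversion and moment argument going back to M.~Riesz \cite{Ri}. What appears to
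be new is the use of \eqref{idea} to join these pieces for every $s\in(0,1)$.

Given strong uniqueness, we recover the obstacle by the argument of \cite{CLL}.
For the potential, \cite{CLL} uses an integral identity for DtN maps, Runge
approximation, and a limit of products of two sequences of solutions. We start
instead from the relation $(q_1-q_2)u_g=0$, which underlies the single
measurement result of Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU}, and apply
the duality computation of \cite{GSU} once, with source $q_1-q_2$. This also
avoids the unique continuation from measurable sets that \cite{GRSU} needs for
bounded potentials.

Section~\ref{sec2} collects the facts about $\LA$ that we use, and
Section~\ref{sec3} treats the direct problem. Section~\ref{sec4} proves strong
uniqueness and recovers the obstacle. Section~\ref{sec5} recovers the
potential.

\section{Preliminaries on \texorpdfstring{$\LA$ and $\LA^s$}{the operators}}
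\label{sec2}

\subsection{The fractional power}

Let $\LA$ be the nonnegative self-adjoint operator of the form
$\int A\nabla u\cdot\nabla v\,dx$ on $H^1(\R^n)$, and put $P=\sqrt{\LA}$. By
\eqref{ell}, $\Dom(P)=H^1(\R^n)$. Interpolation with $L^2(\R^n)$
\cite[Chapter~1]{LM} gives $\Dom(P^s)=H^s(\R^n)$, with equivalent norms. Thus
\[
\langle\LA^su,v\rangle=(P^su,P^sv),\qquad u,v\in H^s(\R^n),
\]
defines the continuous extension $H^s(\R^n)\to H^{-s}(\R^n)$ of the spectral
power. This is the operator used in \cite{CLL,GLX}.

For $u,\varphi\in H^s(\R^n)$, the spectral theorem for $P$ provides a signed
measure $\mu$ on $[0,\infty)$ with $\int(1+\tau^{2s})\,d|\mu|<\infty$ such
that, for every bounded Borel function $F$,
\begin{equation}\label{spec}
(u,F(P)\varphi)=\int F(\tau)\,d\mu,\qquad
\langle\LA^su,F(P)\varphi\rangle=\int\tau^{2s}F(\tau)\,d\mu .
\end{equation}

\subsection{Two classical facts about local equations}

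The first is finite propagation speed, for which we recall the usual energy
proof. Put $c=\gamma^{-1/2}$, and let $B_R$ be the open ball of radius $R$
about a fixed point, which we may take to be the origin.

\begin{lem}\label{speed}
If $\varphi\in C_c^\infty(B_R)$, then $v(t)=\cos(tP)\varphi$ belongs to
$H^1(\R^n)$ and vanishes outside $B_{R+c|t|}$.
\end{lem}

\begin{proof}
Since $\varphi\in\Dom(\LA)$, we have $v\in C^2(\R;L^2)\cap C^1(\R;H^1)$ and
$v_{tt}=-\LA v$. As $v$ is even, let $t\ge0$. Choose a smooth nondecreasing
$\chi$ that is zero on $(-\infty,R]$, positive on $(R,\infty)$ and eventually
constant. Put
\[
e=v_t^2+A\nabla v\cdot\nabla v,\qquad E(t)=\int\chi(|x|-ct)\,e\,dx .
\]
Testing the wave equation with $\chi(|x|-ct)v_t$ gives
\[
E'(t)=-\int\chi'(|x|-ct)\Big(ce+2v_t\,A\nabla v\cdot\frac{x}{|x|}\Big)dx\le0,
\]
because $|A\nabla v\cdot x/|x||\le c(A\nabla v\cdot\nabla v)^{1/2}$. Since
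$E(0)=0$, we get $E=0$. Hence $v_t=0$ where $|x|>R+ct$, and integration in time
proves the claim.
\end{proof}

The second is weak unique continuation, which we quote.

\begin{prop}[\cite{AKS}; see also \cite{GL}]\label{local}
Let $G\subset\R^m$ be open and connected, and let $M$ be a real symmetric,
uniformly elliptic, locally Lipschitz matrix function on $G$. If
$W\in H^1_{\mathrm{loc}}(G)$ is a weak solution of $\nabla\cdot(M\nabla W)=0$
that vanishes on a nonempty open subset of $G$, then $W=0$.
\end{prop}

\section{The direct problem with an obstacle and a potential}\label{sec3}

\begin{lem}\label{solve}
Assume \eqref{eig}. For each bounded linear functional $\ell$ on $V$ there is a
unique $w\in V$ with $\B_q(w,v)=\ell(v)$ for all $v\in V$. In particular,
\eqref{weak} is uniquely solvable.
\end{lem}

\begin{proof}
The form $(P^sw,P^sv)+(w,v)$ is an equivalent inner product on $V$. It differs
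from $\B_q$ by $((q-1)w,v)$, which defines a compact operator on $V$ by
Rellich's theorem, since $\Omega$ is bounded. Now apply the Fredholm
alternative and \eqref{eig}. To solve \eqref{weak}, take $\ell=-\B_q(g,\cdot)$
and $u=g+w$.
\end{proof}

A solution of \eqref{weak} satisfies each line of \eqref{prob} in the sense of
distributions. Indeed, elements of $V$ vanish in $\Omega_e$, and also in $D$ if
$D$ is soft. Testing with $C_c^\infty(\Omega\setminus\overline D)$ gives the
equation. If $D$ is hard, testing with $C_c^\infty(D)$ gives $\LA^su=0$ in $D$.

\begin{rem}
The hypothesis in \cite{CLL} is that \eqref{prob} with $g=0$ has only the zero
solution in $H^s(\R^n)$. By the preceding paragraph this implies \eqref{eig},
and $u_g$ is then the only solution of \eqref{prob}. So whenever the hypothesis
of \cite{CLL} holds, ours holds too and the DtN maps are the same.
\end{rem}

\section{Recovering the obstacle \texorpdfstring{$D$}{D}}\label{sec4}

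\subsection{The strong uniqueness property}

\begin{prop}\label{ucp}
Let $u\in H^s(\R^n)$. If $u$ and $\LA^su$ both vanish in a nonempty open set
$U$, then $u=0$ in $\R^n$.
\end{prop}

\begin{proof}
Choose a ball $B_{2R}\subset U$ and put $\delta=R/c$. Fix
$\varphi\in C_c^\infty(B_R)$, let $v(t)=\cos(tP)\varphi$, and let $\mu$ be as
in \eqref{spec}. The function
\[
f(t)=(u,v(t))=\int\cos(t\tau)\,d\mu(\tau)
\]
is bounded, continuous and even.

\emph{Step 1: reduction to one dimension.} By the addition formula for the
cosine,
\[
2f(t)-f(t+r)-f(t-r)=\int 2(1-\cos r\tau)\cos(t\tau)\,d\mu(\tau).
\]
By scaling, $\int_0^\infty2(1-\cos r\tau)\,r^{-1-2s}\,dr=\kappa\tau^{2s}$ with
$0<\kappa<\infty$. Since $\int\tau^{2s}\,d|\mu|<\infty$, Fubini's theorem and
\eqref{spec} give the precise form of \eqref{idea}:
\begin{equation}\label{key}
\int_0^\infty\frac{2f(t)-f(t+r)-f(t-r)}{r^{1+2s}}\,dr
=\kappa\,\langle\LA^su,v(t)\rangle .
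\end{equation}
Let $|t|<\delta$. By Lemma~\ref{speed}, $v(t)\in H^1(\R^n)$ has compact support
in $U$, so $v(t)\in\widetilde H^s(U)$ by mollification. Hence $f(t)=0$ and
$\langle\LA^su,v(t)\rangle=0$, and \eqref{key} becomes
\begin{equation}\label{oned}
\int_{|r|\ge\delta}\frac{f(r)}{|r-t|^{1+2s}}\,dr=0,\qquad|t|<\delta .
\end{equation}

\emph{Step 2: $f$ vanishes identically.} We may differentiate \eqref{oned}
under the integral, since $f$ is bounded and $|r-t|\ge|r|/2$ for
$|t|\le\delta/2$. Taking $2k$ derivatives at $t=0$ and using that $f$ is even,
we find
\[
\int_\delta^\infty\frac{f(r)}{r^{1+2s}}\,r^{-2k}\,dr=0,\qquad k=0,1,2,\dots
\]
The function $f(r)/r$ is continuous on $[\delta,\infty)$ and tends to zero at
infinity. By the Weierstrass theorem on $[0,\delta^{-2}]$, it is a uniform
limit of polynomials in $r^{-2}$. As $f(r)r^{-1-2s}$ is integrable on
$[\delta,\infty)$, it follows that $\int_\delta^\infty f(r)^2r^{-2-2s}\,dr=0$.
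Thus $f=0$ on $\R$.

\emph{Step 3: local unique continuation.} For $y>0$ let
$W(\cdot,y)=e^{-yP}u$. Poisson's formula
$e^{-y\tau}=\frac1\pi\int_\R\frac{y\cos t\tau}{y^2+t^2}\,dt$ and \eqref{spec}
give
\[
(W(\cdot,y),\varphi)=\frac1\pi\int_\R\frac{y\,f(t)}{y^2+t^2}\,dt=0 .
\]
Since $\varphi$ was arbitrary, $W=0$ in $B_R\times(0,\infty)$. By the spectral
theorem, $y\mapsto W(\cdot,y)$ is smooth from $(0,\infty)$ into
$\Dom(\LA)\subset H^1(\R^n)$, and
\[
\nabla_x\cdot(A\nabla_xW)+\partial_y^2W=0\quad\text{in }\R^n\times(0,\infty).
\]
Proposition~\ref{local} with $M=\operatorname{diag}(A,1)$ yields $W=0$.
Finally, $W(\cdot,y)\to u$ in $L^2(\R^n)$ as $y\to0$, so $u=0$.
\end{proof}

\subsection{Uniqueness of the obstacle}

Suppose that \eqref{data} holds for some $g$, and let $u_1,u_2$ be the two
solutions with exterior value $g$. Both $u_1-u_2$ and $\LA^s(u_1-u_2)$ vanish
in $\cO_2$. By Proposition~\ref{ucp},
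\begin{equation}\label{same}
u_1=u_2\quad\text{in }\R^n .
\end{equation}

\begin{thm}\label{obst}
Let \eqref{data} hold for one nonzero $g\in C_c^\infty(\cO_1)$. Unless both
obstacles are soft, assume that $q_j\ne0$ almost everywhere in
$\Omega\setminus\overline{D_j}$ for $j=1,2$. Then
$\overline{D_1}=\overline{D_2}$. If the obstacles are of different types, both
are empty.
\end{thm}

\begin{proof}
The common solution $u$ in \eqref{same} is nonzero, because $g$ is. In the open
set $U=D_2\setminus\overline{D_1}$ it satisfies $\LA^su+q_1u=0$. If $D_2$ is
soft, then $u=0$ in $U$, and hence $\LA^su=0$ in $U$. If $D_2$ is hard, then
$\LA^su=0$ in $U$, and hence $u=0$ in $U$, as $q_1\ne0$ almost everywhere
there. In both cases Proposition~\ref{ucp} forces $U=\emptyset$. So
$D_2\subset\overline{D_1}$, and by symmetry $\overline{D_1}=\overline{D_2}$.

If the types differ, then $u=\LA^su=0$ in $D_1\cap D_2$, so this set is empty
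too. Disjoint open sets with the same closure are empty.
\end{proof}

\begin{rem}
Some local input such as Proposition~\ref{local} is unavoidable. If
$0\ne g\in C_c^\infty(\cO_1)$ satisfied $\LA g=\lambda g$, then $u_g=g$ for
every $(D,q)$, and Theorem~\ref{obst} would fail. Compactly supported
eigenfunctions do exist for certain H\"older continuous $A$ when $n\ge3$
\cite{Fi}.
\end{rem}

\section{Recovering the potential \texorpdfstring{$q$}{q}}\label{sec5}

The last step applies to obstacles of either type, and the potentials are
allowed to vanish.

\begin{thm}\label{pot}
If \eqref{data} holds for every $g\in C_c^\infty(\cO_1)$, then $q_1=q_2$ almost
everywhere in $N=\Omega\setminus(\overline{D_1}\cup\overline{D_2})$.
\end{thm}

\begin{proof}
Let $h=q_1-q_2$ in $N$ and $h=0$ elsewhere, and let $V_1$ be the space $V$ for
$D_1$. Lemma~\ref{solve} provides $\phi\in V_1$ with
\begin{equation}\label{dual}
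\B_{q_1}(\phi,v)=(h,v)\quad\text{for all }v\in V_1 .
\end{equation}
Given $g\in C_c^\infty(\cO_1)$, let $u$ be the common solution in \eqref{same}.
Subtracting its two equations in $N$ gives $hu=0$. Also $hg=q_1g=0$, since $g$
vanishes in $\Omega$. By the symmetry of $\B_{q_1}$, \eqref{weak} and
\eqref{dual},
\[
\langle\LA^s\phi,g\rangle=\B_{q_1}(u,\phi)-\B_{q_1}(\phi,u-g)=0-(h,u-g)=0 .
\]
Thus $\LA^s\phi=0$ in $\cO_1$, where $\phi$ vanishes as well. By
Proposition~\ref{ucp}, $\phi=0$. Since $C_c^\infty(N)\subset V_1$, \eqref{dual}
now gives $h=0$.
\end{proof}

Theorem~\ref{obst} gives the assertions about the obstacles in
Theorems~\ref{T1}--\ref{T3}. Once $\overline{D_1}=\overline{D_2}$, we have
$N=\Omega\setminus\overline{D_j}$ for $j=1,2$, and Theorem~\ref{pot} gives the
assertions about the potentials. This proves all three theorems.

\end{document}
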